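\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ord}{\mathop{\rm ord}}
\newcommand{\ad}{\mathop{\rm ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Short proofs of two theorems on classification\\ of Poisson vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short elementary proofs of the two main theorems of De Sole, Kac and
Wakimoto on Poisson vertex algebras. The bounds on the level of a scalar
Hamiltonian operator come from the degree of one Jacobian. The classification
of Poisson vertex algebras of CFT type with two generators comes from two
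coefficients of one polynomial identity, and its super version from the
constant term of the same identity.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\V$ be a unital commutative associative algebra over $\CC$ and let $D$ be
a derivation of $\V$. A \emph{Poisson $\lambda$-bracket} on $\V$ is a bilinear
map $\{\cdot\,{}_\lambda\,\cdot\}:\V\times\V\to\V[\lambda]$ with the following
properties:
\[
\begin{array}{ll}
\text{(sesquilinearity)} &
 \{Da_\lambda b\}=-\lambda\{a_\lambda b\},\quad
 \{a_\lambda Db\}=(D+\lambda)\{a_\lambda b\},\\[1ex]
\text{(skewcommutativity)} &
 \{b_\lambda a\}=-{}_{\leftarrow}\{a_{-\lambda-D}b\},\\[1ex]
\text{(Jacobi identity)} &
 \{a_\lambda\{b_\mu c\}\}-\{b_\mu\{a_\lambda c\}\}
 =\{\{a_\lambda b\}_{\lambda+\mu}c\},\\[1ex]
\text{(Leibniz rule)} &
 \{a_\lambda bc\}=\{a_\lambda b\}c+b\{a_\lambda c\}.
\end{array}
\]
The arrow indicates that $D$ acts on the coefficients of the bracket. With such
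a bracket $\V$ is called a \emph{Poisson vertex algebra} (PVA), see \cite{BDK}.
In a super PVA a sign appears whenever two odd elements are interchanged. We
write $\R_\ell$ for the algebra of differential polynomials in $\ell$ even
variables, and $\R_{1,1}$ for that in one even and one odd variable.

De Sole, Kac and Wakimoto \cite{DKW} state two theorems in the introduction to
their paper, on PVA in one and in two differential variables respectively. The
purpose of this note is to prove both of them more simply.

For the first, let $\widetilde{\R}_1$ be an algebra of differential functions in
one variable $u$. This is a domain containing $\CC[x,u,u',u'',\ldots]$, to which
the partial derivatives extend as commuting derivations, each element being
annihilated by almost all of them. Here
$D=\frac{\partial}{\partial x}+\sum_i u^{(i+1)}\frac{\partial}{\partial u^{(i)}}$,
and $\lambda$-brackets are extended from $u$ by the chain rule. In particular,
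\begin{equation}
\label{eq:chain}
 \{u_\lambda f\}=\sum_{i\geq0}\frac{\partial f}{\partial u^{(i)}}
 (D+\lambda)^i\{u_\lambda u\}.
\end{equation}
A skewcommutative $\lambda$-bracket of \emph{order} $N$ has the form
\begin{equation}
\label{eq:uu}
 \{u_\lambda u\}=\sum_{\substack{1\leq j\leq N\\ j\ \mathrm{odd}}}
 (D+2\lambda)^jf_j,\qquad f_j\in\widetilde{\R}_1,\quad f_N\neq0,
\end{equation}
with $N$ odd. Let $\ord f$ be the largest $i$ with
$\partial f/\partial u^{(i)}\neq0$. If there is no such $i$, then $f$ is called
a \emph{quasiconstant} and $\ord f=-\infty$. The number $m=\max_j(j+\ord f_j)$
is the \emph{level} of \eqref{eq:uu}.

\begin{theorem}[\cite{DKW}]
\label{th:level}
Suppose that \eqref{eq:uu} is a Poisson $\lambda$-bracket and that some $f_j$ is
not a quasiconstant. Then $\frac12(N-1)\leq m\leq 2N+1$ and $m\neq2N$. Moreover,
$m\neq\frac12(N+1)$ when $N\equiv-1\pmod 4$, and
$m\neq\frac12(N-1),\,\frac12(N+3)$ when $N\equiv1\pmod 4$.
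\end{theorem}

The upper bound goes back to Dorfman \cite{D}. In \cite{DKW} the top degree part
of the Jacobi identity reduces the theorem to the linear independence of certain
polynomials, which is established by induction from two recurrence relations.
We keep this reduction and replace the induction by a degree count for a
Jacobian. The count is the one in the usual proof of the Mason--Stothers theorem
\cite{M}, \cite{S}. Combined with a cyclic symmetry, it gives both bounds and
all the excluded values.

The second theorem is the classification of PVA of \emph{CFT type} with two
generators. These are algebras of differential polynomials in an even variable
$L$ and a variable $W$, with a Poisson $\lambda$-bracket such that
\begin{equation}
\label{eq:cft}
 \{L_\lambda L\}=(D+2\lambda)L+c\lambda^3,\qquad
 \{L_\lambda W\}=(D+\Delta\lambda)W,
\end{equation}
where $c,\Delta\in\CC$. One calls $L$ a \emph{Virasoro element} and $W$ a
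\emph{primary element of conformal weight} $\Delta$.

\begin{theorem}[\cite{DKW}]
\label{th:cft}
Let $\V$ be as in \eqref{eq:cft}, with $c\neq0$ and $\{W_\lambda W\}\neq0$.
\begin{enumerate}
\item[(a)] If $\V=\R_2$ and $\Delta>2$ is an integer, then $\Delta=3$, $4$ or
$6$. Correspondingly, $\V$ is isomorphic to a classical $W$-algebra
$\W^k(\fg,f)$ with $\fg=sl_3$, $sp_4$ or $G_2$ and $f$ principal nilpotent.
\item[(b)] If $\V=\R_{1,1}$, with $W$ odd and
$\Delta\in\{\frac32,\frac52,\ldots\}$, then $\V$ is the Neveu--Schwarz super
PVA: $\Delta=\frac32$ and, after rescaling $W$, we have
$\{W_\lambda W\}=L+2c\lambda^2$.
\end{enumerate}
\end{theorem}

The proof of (a) in \cite{DKW} treats separately odd $\Delta$, the case when
$\{W_\lambda W\}$ has no constant term (by producing infinitely many roots of a
polynomial), and even $\Delta>6$ (by a divisibility argument). It then solves
the Jacobi identities explicitly for $\Delta=3,4,6$, with an answer that for
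$\Delta=6$ is too long to print. Part (b) needs a further computation.

A different approach to the possible weights is due to Bowcock and Watts
\cite{BW} and to Feh\'er, O'Raifeartaigh and Tsutsui \cite{FOT}. They attach to
a classical $W$-algebra a finite-dimensional Lie algebra containing $sl_2$, and
when it is reductive they read off the weights from the classification of
$sl_2$-embeddings. They leave open whether this Lie algebra determines the
bracket, so their results do not give the isomorphisms in Theorem~\ref{th:cft}.

Our proof starts from known ingredients, all of which are derived below. The
identities in Lemmas \ref{lem:linear}(i) and \ref{lem:www} appear in
\cite{DKW}, in other notation. Lemma~\ref{lem:unique} is a classical form of the
principle that couplings to primary fields determine those to their descendants
\cite{BPZ}, and \cite{DKW} contains a variant of it.
Lemma~\ref{lem:linear}(ii) is the standard consequence of M\"obius covariance,
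cf.\ \cite[(1.4)]{FOT}. The simplification comes from inserting
Lemma~\ref{lem:linear}(ii) in the identity of Lemma~\ref{lem:www} and expanding
in its variable $t$ at $t=0$. The coefficient of $t$ shows that there is at most
one algebra for each $\Delta$ and $c$, so that no bracket needs to be computed.
The coefficient of $t^3$ forces $\Delta=6$ once $\Delta\geq5$, and the constant
term gives (b). The only outside input is the construction of the algebras
$\W^k(\fg,f)$ named in the statement.

Theorem~\ref{th:level} is proved in Section~\ref{sec:level} and
Theorem~\ref{th:cft} in Section~\ref{sec:cft}. The two sections are independent.

\section{Proof of Theorem~\ref{th:level}}
\label{sec:level}

Let $K$ be the field of fractions of $\widetilde{\R}_1$. Put $\nu=-\lambda-\mu$,
and let $\sigma$ be the $K$-algebra automorphism of $K[\lambda,\mu]$ given by
$\lambda\mapsto\mu\mapsto\nu\mapsto\lambda$.

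\begin{lemma}
\label{lem:jacobian}
Let $A\in K[\lambda,\mu]$ be non-zero, homogeneous of degree $n$, and divisible
by $\lambda^d$, where $d\geq1$. If $A+\sigma A+\sigma^2A=0$, then the integer
$2n+1-3d$ is non-negative and different from $1$.
\end{lemma}

\begin{proof}
Let $B=\sigma A$ and let $J=A_\lambda B_\mu-A_\mu B_\lambda$, where subscripts
denote partial derivatives. The substitution $\sigma$ has determinant $1$ and
takes the pair $(A,B)$ to $(B,-A-B)$, so $\sigma J=J$. Since $\lambda^{d-1}$
divides $J$, it follows that
\[
 J=(\lambda\mu\nu)^{d-1}Q,\qquad \sigma Q=Q.
\]
If $J\neq0$, then $Q$ is homogeneous of degree $2n-2-3(d-1)=2n+1-3d$. This
degree is not $1$, because $1+\sigma+\sigma^2$ annihilates every linear form.

If $J=0$, Euler's identity gives $n(A_\lambda B-AB_\lambda)=\mu J=0$. Hence
$B/A$, which is homogeneous of degree $0$, is constant. Then $A$ is divisible by
$(\lambda\mu\nu)^d$, so $3d\leq n$ and $2n+1-3d>1$.
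\end{proof}

We now prove the theorem. For odd $j\leq\min\{N,m\}$ put
$\alpha_j=\partial f_j/\partial u^{(m-j)}$. By the definition of $m$, some
$\alpha_j$ is non-zero. By \eqref{eq:chain}, $\{u_\lambda f_j\}=0$ for $j>m$,
and otherwise
\[
 \{u_\lambda f_j\}=2^Nf_N\,\alpha_j\lambda^{N+m-j}
 +(\text{terms of smaller degree in }\lambda).
\]
By sesquilinearity and skewcommutativity, the Jacobi identity for $u,u,u$ is
\[
 \sum_{j\ \mathrm{odd}}\Big((D+\lambda+2\mu)^j\{u_\lambda f_j\}
 -(D+2\lambda+\mu)^j\{u_\mu f_j\}
 +(\lambda-\mu)^j\,{}_{\leftarrow}\{u_{\nu-D}f_j\}\Big)=0.
\]
Its part of total degree $N+m$ in $\lambda,\mu$, divided by $2^Nf_N$, is
\[
 A+\sigma A+\sigma^2A=0,\qquad\text{where}\quad
 A=\sum_{\substack{j\leq\min\{N,m\}\\ j\ \mathrm{odd}}}
 \alpha_j\,\lambda^{N+m-j}(\mu-\nu)^j .
\]
We have $A\neq0$, since $\lambda$ and $\mu-\nu$ are independent linear forms.
Also, $\lambda^d$ divides $A$ for $d=m$, for $d=N$ and, if $m$ is even, for
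$d=N+1$. By Lemma~\ref{lem:jacobian}, each of the numbers
\[
 2N+1-m,\qquad 2m+1-N,\qquad\text{and, if $m$ is even,}\quad 2m-2-N
\]
is non-negative and different from $1$. The first gives $m\leq2N+1$ and
$m\neq2N$. The second gives $m\geq\frac12(N-1)$. The third is odd, hence at
least $3$, so an even level is at least $\frac12(N+5)$. This excludes the three
remaining values in Theorem~\ref{th:level}, which are even and smaller than
$\frac12(N+5)$. \qed

\section{Proof of Theorem~\ref{th:cft}}
\label{sec:cft}

We treat both parts together, letting $\varepsilon=1$ in case (a) and
$\varepsilon=-1$ in case (b). Put
\[
 n=\Delta-1,\qquad P(\lambda)=\{W_\lambda W\}.
\]
By \eqref{eq:cft} we have $\{W_\lambda L\}=(nD+\Delta\lambda)W$, and the Jacobi
identity for $L,W,W$ is
\begin{equation}
\label{eq:lww}
 \{L_\lambda P(\mu)\}=(D+\Delta\lambda+\mu)P(\mu)+(n\lambda-\mu)P(\lambda+\mu).
\end{equation}
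Give $L^{(i)}$ weight $2+i$, give $W^{(i)}$ weight $\Delta+i$, and give
$\lambda,\mu$ weight $1$. For a monomial $M\in\V$, the coefficient of $\lambda$
in $\{L_\lambda M\}$ is $M$ times its weight. Hence the coefficient of $\lambda$
in \eqref{eq:lww} says that $P$ is homogeneous of weight $2\Delta-1=2n+1$. In
particular, no monomial of $P$ has two factors of the form $W^{(i)}$. Thus
\begin{equation}
\label{eq:P}
 P(\lambda)=g\lambda^{2n+1}+F(\lambda,-\lambda-D)W+G(\lambda,-\lambda-D)L
 +R(\lambda).
\end{equation}
Here $g\in\CC$, and $F$ and $G$ are homogeneous polynomials of degrees $n$ and
$2n-1$, with $F=0$ in case (b). Each monomial of $R$ has at least two factors
from among the $L^{(i)}$ and $W^{(i)}$, at most one of which is a $W^{(i)}$. We
set
\[
 a=F(1,0),\qquad b=ng/c .
\]

\begin{lemma}
\label{lem:unique}
For given $\Delta$ and $c\neq0$, the bracket $P$ is determined by $g$ and $F$.
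It is zero if $g$ and $F$ are zero.
\end{lemma}

\begin{proof}
Let $P_r$ be the part of $P$ of degree $r$ in the variables $L,L',L'',\ldots$.
Then $P_0$ consists of the first two terms of \eqref{eq:P}. By \eqref{eq:cft},
the derivation $\{L_\lambda\,\cdot\}$ is the sum of one that preserves this
degree and of $c\sum_i\lambda^{i+3}\partial/\partial L^{(i)}$. So the part of
degree $r$ of \eqref{eq:lww} expresses
\[
 c\sum_{i\geq0}\lambda^{i+3}\,\frac{\partial P_{r+1}(\mu)}{\partial L^{(i)}}
\]
linearly in terms of $P_r$. Comparing powers of $\lambda$, we recover from $P_r$
all the $\partial P_{r+1}/\partial L^{(i)}$, and hence $P_{r+1}$ by Euler's
identity.
\end{proof}

In the next two proofs we put $\nu=-\lambda-\mu-D$. We write an element of
$\CC[\lambda,\mu,D]W$ as a polynomial in the independent variables
$\lambda,\mu,\nu$, omitting $W$, and call such terms \emph{linear in $W$}.

\begin{lemma}
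\label{lem:linear}
\begin{enumerate}
\item[(i)] We have
$n(1+t)^3G(1,t)\equiv b\,\big(n+(n+1)t\big)\pmod{t^{2n+1}}$. In particular,
$G(1,0)=b$.
\item[(ii)] In case (a), $F$ equals $a$ times a polynomial that depends only on
$n$, and
\[
 F(1,t)=a\Big(1-\frac{n+1}{2}\,t+\frac{(n^2-1)(n+2)}{4(2n-1)}\,t^2+\cdots\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of \eqref{eq:lww} that involve neither $L$ nor $W$ give
\[
 c\lambda^3G(\mu,-\lambda-\mu)
 =g(\Delta\lambda+\mu)\mu^{2n+1}+g(n\lambda-\mu)(\lambda+\mu)^{2n+1}.
\]
Setting $\mu=1$ and $\lambda=-1-t$ gives (i).

Next, take the terms of \eqref{eq:lww} linear in $W$. The remainder $R$
contributes only through the term $c\lambda^3$ of $\{L_\lambda L\}$, so
\[
 (n\lambda-\mu-\nu)F(\mu,\nu)\equiv
 (n\lambda-\nu)F(\mu,\lambda+\nu)+(n\lambda-\mu)F(\lambda+\mu,\nu)
 \pmod{\lambda^3}.
\]
The coefficient of $\lambda^2$ yields
$(\mu\partial_\mu^2-2n\partial_\mu+\nu\partial_\nu^2-2n\partial_\nu)F(\mu,\nu)=0$.
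For $F(\mu,\nu)=\sum_{i=0}^na_i\mu^{n-i}\nu^i$ this means
\[
 (i+1)(2n-i)\,a_{i+1}=-(n-i)(n+i+1)\,a_i\qquad(0\leq i<n).
\]
Since $a_0=a$, this proves (ii).
\end{proof}

\begin{lemma}
\label{lem:www}
We have
\begin{equation}
\label{eq:main}
 a\big((1+t)^n-1-t^n\big)F(1,t)
 =\varepsilon b(n-t)+b\,t^{2n-1}(1-nt)-n(1+t)G(1,t),
\end{equation}
where the left-hand side is zero in case (b).
\end{lemma}

\begin{proof}
Take the terms linear in $W$ of the Jacobi identity
\[
 \{W_\lambda P(\mu)\}-\varepsilon\{W_\mu P(\lambda)\}
 =\{P(\lambda)_{\lambda+\mu}W\}.
\]
The remainder $R$ does not contribute. Indeed, when a monomial is bracketed with
$W$, on either side, each resulting term retains all its factors but one,
possibly differentiated. So a term linear in $W$ could arise only from a
monomial $L^{(i)}W^{(j)}$, through a constant term in the bracket of $W$ with
$L^{(i)}$. There is no such constant term. Therefore
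\begin{align*}
 &F(\mu,\nu)F(\lambda,\mu+\nu)+(\lambda-n\mu-n\nu)G(\mu,\nu)\\
 &\qquad-\varepsilon\Big(F(\lambda,\nu)F(\mu,\lambda+\nu)
   +(\mu-n\lambda-n\nu)G(\lambda,\nu)\Big)\\
 &\qquad\qquad=F(\lambda,\mu)F(\lambda+\mu,\nu)+(n\lambda+n\mu-\nu)G(\lambda,\mu).
\end{align*}
Now set $(\lambda,\mu,\nu)=(1,t,0)$. By homogeneity $F(s,0)=as^n$ and
$G(s,0)=bs^{2n-1}$, and by skewcommutativity $F(t,1)=-\varepsilon F(1,t)$. This
gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cft}(a)]
Here $n\geq2$ is an integer. By Lemma~\ref{lem:linear}(i), identity
\eqref{eq:main} becomes, modulo $t^{2n-1}$,
\begin{equation}
\label{eq:series}
\begin{split}
 a\big((1+t)^n-1-t^n\big)F(1,t)
 &\equiv b\Big(n-t-\frac{n+(n+1)t}{(1+t)^2}\Big)\\
 &=b\big((n-2)t-(n-2)t^2+(n-3)t^3-\cdots\big).
\end{split}
\end{equation}

\emph{Uniqueness.} The coefficient of $t$ in \eqref{eq:series} gives
$na^2=(n-2)b$, that is,
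\begin{equation}
\label{eq:coupling}
 c\,a^2=(n-2)\,g .
\end{equation}
If $g=0$, then $a=0$, so $P=0$ by Lemmas \ref{lem:linear}(ii) and
\ref{lem:unique}. Hence $g\neq0$. Replacing $W$ by $sW$, with $s\in\CC^\times$,
replaces $(g,a)$ by $(s^2g,sa)$. By \eqref{eq:coupling} we may therefore assume
that
\[
 g=c,\qquad b=n,\qquad a=\sqrt{n-2}.
\]
The same two lemmas now determine $P$. Thus $\V$ is determined up to isomorphism
by $\Delta$ and $c$.

\emph{The weights.} Suppose that $n\geq4$. By Lemma~\ref{lem:linear}(ii), the
coefficient of $t^3$ in \eqref{eq:series} gives
\[
 (n-2)\left[\binom n3-\frac{n+1}{2}\binom n2
 +\frac{n(n^2-1)(n+2)}{4(2n-1)}\right]=n(n-3).
\]
The expression in square brackets equals
$\frac{n(n-1)(n^2-4n+13)}{12(2n-1)}$. Hence
\begin{align*}
 0&=(n-1)(n-2)(n^2-4n+13)-12(2n-1)(n-3)\\
  &=(n-5)(n+2)(n^2-4n+1),
\end{align*}
and so $n=5$. Thus in all cases $n\in\{2,3,5\}$, that is, $\Delta\in\{3,4,6\}$.

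\emph{Identification.} By uniqueness, it remains to note that the classical
$W$-algebras satisfy the hypotheses of the theorem for these weights and every
$c\neq0$. We recall their construction; see \cite{BFOFW},
\cite[Section~2]{FOT} and \cite[Proposition~6.1]{DKV}. Let $\fg=sl_3$, $sp_4$ or
$G_2$, with a non-degenerate invariant form $(\cdot|\cdot)$ and a principal
$sl_2$-triple $e,h,f$, and let $k\neq0$. Then $\W^k(\fg,f)$ is the Dirac
reduction of the bracket $\{p_\lambda q\}=[p,q]+k(p|q)\lambda$, $p,q\in\fg$, to
the slice $f+\fg^e$. It is the algebra of differential polynomials in two linear
coordinates $L,W$ on $\fg^e$, which satisfy \eqref{eq:cft} with
$c=-\frac k4(h|h)$ and $\Delta=3$, $4$ or $6$ respectively. In particular, every
$c\neq0$ occurs.

To see that $\{W_\lambda W\}\neq0$ in this algebra, evaluate at the point $f$ of
the slice, where $L=W=0$. There the unreduced bracket is
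$(p\,|\,(k\lambda-\ad f)q)$, a non-degenerate form over $\CC(\lambda)$. Dirac's
formula expresses the reduced bracket as a Schur complement in the matrix of
this form, so it is non-degenerate as well. Its matrix is
$\mathop{\rm diag}(c\lambda^3,g\lambda^{2n+1})$, whence $g\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cft}(b)]
Since $F=0$ and $P\neq0$, Lemma~\ref{lem:unique} gives $g\neq0$, so $b\neq0$. If
$n>\frac12$, then \eqref{eq:main} at $t=0$ reads $0=-2nb$, which is impossible.
Hence $n=\frac12$ and $\Delta=\frac32$. Now $P$ has weight $2$, so $R=0$ and
$G=b$, while $g=2cb$. Thus $P(\lambda)=b(L+2c\lambda^2)$, and we replace $W$ by
$W/\sqrt b$.
\end{proof}

\begin{example}
For $\Delta=4$, the bracket of $\W^k(sp_4,f)$ printed in \cite{DKW} has
$g=2^7c^3$ and $F(1,t)=8\sqrt2\,c\,(1-2t+2t^2-t^3)$. This agrees with
\eqref{eq:coupling} and Lemma~\ref{lem:linear}(ii) for $n=3$.
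\end{example}

\end{document}
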